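\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm,footskip=1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{The Howland--Kato commutator problem: proofs by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ and $g$ be bounded real functions with $i[f(P),g(Q)]\ge0$. Herbst and Kriete showed that if $g$ lies in a Kato class and its representing measure has a suitable exponential moment, then $f$ lies in the complementary Kato class. We give a short proof of this theorem, in the stronger form due to Froese and Herbst. We average the translates of the commutator with an exponential weight, evaluate on a Gaussian, and apply Montel's theorem. Averaging with a constant weight proves that $f$ and $g$ are monotone and absolutely continuous when the commutator is non-zero.
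\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $P=-i\,d/dx$ and let $Q$ be multiplication by $x$ in $L^2(\R)$. Howland \cite{H}, while studying dense point spectrum, observed that
\[
C=i[f(P),g(Q)]
\]
is a positive operator when $f(t)=\tan^{-1}(t/2)$ and $g(t)=\tanh t$. Kato \cite{K} then asked for all pairs with this property. Throughout, $f$ and $g$ are real, bounded and measurable, functions equal almost everywhere are identified, and ``positive'' means $C\ge0$.

For $r>0$ put $S_r=\{z:|\im z|<r\}$ and $\hat r=\pi/(2r)$. The \emph{Kato class} $K_r$ consists of the bounded real functions on $\R$ which extend analytically to $S_r$ with
\[
\im f(z)\,\im z\ge0\qquad(z\in S_r).
\]
The extension need not be bounded. We recall Kato's results for orientation only.

\begin{thm}[Kato]\label{kato}
The class $K_b$ consists exactly of the functions
\begin{equation}\label{rep}
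g(x)=\int\tanh\hat b(x-t)\,d\mu(t)+d,
\end{equation}
with $\mu$ a finite positive measure and $d\in\R$. If $g\in K_b$ and $f\in K_{\hat b}$, then $C\ge0$.
\end{thm}

Kato suggested that, up to a common sign, every non-zero positive commutator arises in this way. Frank and Ivanisvili \cite{FI} have disproved this, while Froese, Herbst and Schraven \cite{FHS} have confirmed it for commutators of finite rank. Our subject is the partial converse to Theorem \ref{kato} which is the main result of Herbst and Kriete \cite[Theorem 1.6]{HK}.

\begin{thm}[Herbst--Kriete]\label{main}
Let $g$ be a non-constant function of the form \eqref{rep} for which at least one of the two integrals $\int|t|e^{\pm2\hat bt}\,d\mu(t)$ is finite. Then $C\ge0$ implies $f\in K_{\hat b}$.
\end{thm}

The proof in \cite{HK} passes through Douglas's range inclusion lemma, Hardy spaces and a theorem of Lindel\"of. It also needs the monotonicity of $f$, which has a long proof of its own. The simplest proof known to us is that of Froese and Herbst \cite[Theorem 4.1]{FH}, who found that only the decay of $g$ matters. We prove their theorem in the following form.

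\begin{thm}\label{tail}
Let $C\ge0$, $r>0$, and let $g$ be non-constant. Suppose that for some constant $c$ one of the following holds:
\begin{itemize}
\item[(a)] $g\le c$, and $\int(c-g(x))e^{2yx}\,dx<\infty$ for $0<y<r$;
\item[(b)] $g\ge c$, and $\int(g(x)-c)e^{2yx}\,dx<\infty$ for $-r<y<0$.
\end{itemize}
Then $f\in K_r$.
\end{thm}

For increasing $g$ and $c=g(\infty)$, the integral in (a) equals $(2y)^{-1}\int e^{2yx}dg(x)$. So (a) is the hypothesis of \cite{FH}, with the roles of $f$ and $g$ exchanged.

The argument in \cite{FH} starts from the monotonicity theorem, the integral kernel of $C$, and the fact that $C$ is trace class. It then continues a trace formula analytically by means of Hilbert--Schmidt estimates, and ends with the representation \eqref{rep} and a compactness argument for measures. The proof in Section \ref{smain} needs none of these. Its idea is that an exponentially weighted average of the translates of $c-g$ is \emph{exactly} an exponential $e^{-2yx}$, whatever $g$ may be. The commutator of $f(P)$ with this exponential, evaluated on a Gaussian, is a multiple of the imaginary part of a Gaussian mean of $f$ at height $y$.

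Replacing the exponential weight by a constant gives a short proof of the monotonicity and continuity theorems \cite[Theorems 1.3 and 1.5]{HK}, together with the absolute continuity obtained in \cite[Section 2]{FH}. Write $[f]=f(\infty)-f(-\infty)$.

\begin{thm}\label{mono}
Let $C\ge0$ and $C\ne0$. After a possible change of $(f,g)$ to $(-f,-g)$, both functions are strictly increasing and absolutely continuous, and their inverses are absolutely continuous on compact intervals. Moreover $\tr C=[f][g]/2\pi$.
\end{thm}

It is now known \cite[Theorem 1.3]{FHS} that $f$ and $g$ are even $C^1$; we do not reprove this. For completeness we also treat the case $C=0$, which is \cite[Theorem 1.2]{HK}.

\begin{thm}\label{zero}
The operators $f(P)$ and $g(Q)$ commute precisely when one of $f,g$ is constant, or when, for some $\tau>0$, $f$ has period $\tau$ and $g$ has period $2\pi/\tau$. Here $f$ and $g$ may be complex.
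\end{thm}

Sections \ref{smain}, \ref{smono} and \ref{szero} are independent of one another, and they use no result from the papers cited above.

Inner products are linear in the second variable, and $\hat\psi(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}\psi(x)\,dx$, so that $\widehat{f(P)\psi}=f\hat\psi$. We need two identities. Since $f(P)$ and $g(Q)$ are self-adjoint,
\begin{equation}\label{form}
(\psi,C\psi)=-2\im\,(f(P)\psi,g(Q)\psi),
\end{equation}
and for real $t$ and $s$,
\begin{equation}\label{shift}
i[f(P),g(Q+t)]=e^{itP}Ce^{-itP},\qquad i[f(P+s),g(Q)]=e^{-isQ}Ce^{isQ}.
\end{equation}

\section{Acknowledgement}

The theorems are due to the authors named above; our contribution is to the proofs. That positivity survives convolution with a finite positive measure is used in \cite{K} and \cite{HK}. What we add is the use of the non-integrable weights $e^{2yt}$ and $1$. The plan of smoothing a function, placing the smoothed function in a Kato class and passing to the limit comes from \cite{HK}, and it is carried out with Gaussians in \cite{FH}. Formula \eqref{gauss} below is a relative of the identity in the last section of \cite{HK}, which expresses a commutator with $\tanh$ through the imaginary part of the other function.

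Formula \eqref{density} appears in \cite{HK} for finite rank and in \cite{FH} in general, in both cases after monotonicity has been proved. Here it is proved first. Averaging an operator over translations in phase space is a standard device of quantum harmonic analysis \cite{W}. The argument for strict monotonicity in Section \ref{smono} adapts one in \cite{HK} from intervals to sets of positive measure. Section \ref{szero} follows \cite{HK} in showing that $\supp\hat g$ consists of periods of $f$, but does so by the elementary half of Wiener's Tauberian theorem.

\section{Theorems \ref{main} and \ref{tail} -- from decay of $g$ to analyticity of $f$}\label{smain}

We first note that Kato classes are closed under bounded limits.

\begin{lemma}\label{closed}
If $f_n\in K_r$, $|f_n|\le M$ on $\R$, and $f_n\to f$ almost everywhere on $\R$, then $f\in K_r$.
\end{lemma}

\begin{proof}
By the open mapping theorem and the sign condition, a non-constant $f_n$ takes no real value in $S_r\setminus\R$. Hence every $f_n$ omits the half line $[M+1,\infty)$, whose complement is conformally equivalent to a disc. By Montel's theorem the $f_n$ form a normal family. As $|f_n(0)|\le M$, a subsequence converges locally uniformly in $S_r$ to an analytic function. This function satisfies the sign condition and equals $f$ almost everywhere on $\R$.
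\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
Assume (a). Put $h=c-g\ge0$ and fix $y\in(0,r)$. A change of variable gives
\begin{equation}\label{laplace}
\int h(x+t)e^{2yt}\,dt=m\,e^{-2yx},\qquad m=\int h(t)e^{2yt}\,dt\in(0,\infty).
\end{equation}
Since $(f(P)\psi,\psi)$ is real, \eqref{form} and \eqref{shift} show that
\[
\im\,(f(P)\psi,h(Q+t)\psi)=\tfrac12(e^{-itP}\psi,Ce^{-itP}\psi)\ge0\qquad(t\in\R).
\]
Multiply by $e^{2yt}$ and integrate in $t$. If $\psi$ and $e^{-2yQ}\psi$ are in $L^2(\R)$, then by \eqref{laplace} the double integral of the absolute value is at most $m\|f(P)\psi\|\,\|e^{-2yQ}\psi\|$. So Fubini's theorem applies and gives
\begin{equation}\label{exp}
\im\,(f(P)\psi,e^{-2yQ}\psi)\ge0.
\end{equation}

Now consider the Gaussian means
\[
f_n(z)=\sqrt{n/\pi}\int f(\xi)e^{-n(\xi-z)^2}\,d\xi.
\]
They are entire. On $\R$ they are real, are bounded by $\|f\|_\infty$, and converge to $f$ almost everywhere. Given $p\in\R$, let $\psi$ be the Gaussian with $\hat\psi(\xi)=e^{-n(\xi-p)^2/2}$. The Fourier transform of $e^{-2yQ}\psi$ is $\hat\psi(\xi-2iy)$, and
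\[
(\xi-p)^2+(\xi-p-2iy)^2=2(\xi-p-iy)^2-2y^2 .
\]
Plancherel's theorem therefore gives
\begin{equation}\label{gauss}
(f(P)\psi,e^{-2yQ}\psi)=\int f(\xi)\hat\psi(\xi)\hat\psi(\xi-2iy)\,d\xi
=\sqrt{\pi/n}\;e^{ny^2}f_n(p+iy).
\end{equation}
By \eqref{exp}, $\im f_n(p+iy)\ge0$ for all $p\in\R$ and $0<y<r$. Since $f_n(\bar z)=\overline{f_n(z)}$, this says that $f_n\in K_r$. Lemma \ref{closed} gives $f\in K_r$.

Under (b), take $h=g-c$ and $y\in(-r,0)$. Then \eqref{laplace} and \eqref{gauss} are unchanged and \eqref{exp} is reversed. Thus $\im f_n(p+iy)\le0$ for $-r<y<0$, and again $f_n\in K_r$ and $f\in K_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $\int|t|e^{2\hat bt}d\mu(t)<\infty$, and put $c=d+\mu(\R)$. Then $g\le c$, and by Tonelli's theorem
\[
\int(c-g(x))e^{2yx}\,dx=\int e^{2yt}\,d\mu(t)\int(1-\tanh\hat bu)\,e^{2yu}\,du .
\]
For $0<y<\hat b$ both factors are finite, because
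\[
e^{2yt}\le e^{2\hat b}+|t|e^{2\hat bt},\qquad 1-\tanh\hat bu\le2\min(1,e^{-2\hat bu}).
\]
So (a) holds with $r=\hat b$. If instead $\int|t|e^{-2\hat bt}d\mu(t)<\infty$, the same computation with $c=d-\mu(\R)$ and $1+\tanh\hat bu$ gives (b).
\end{proof}

\begin{remark}
The strip cannot be widened. By Theorem \ref{kato} the pair $f(\xi)=\tanh b\xi$, $g(x)=\tanh\hat bx$ has a positive commutator, and $f$ has poles at $\pm i\hat b$.
\end{remark}

\section{Theorem \ref{mono} -- monotonicity and continuity}\label{smono}

Assume $0\ne C\ge0$. Choose an orthonormal basis $\{e_j\}$ of $L^2(\R)$ and put
\[
\phi_j=C^{1/2}e_j,\qquad \rho=\sum_j|\phi_j|^2 .
\]
Then $(\psi,C\psi)=\sum_j|(\phi_j,\psi)|^2$ and $\int\rho=\tr C\in(0,\infty]$.

\begin{lemma}\label{average}
The function $\rho$ is locally integrable, and there is a real constant $\kappa\ne0$ such that $\kappa g'=2\pi\rho$ in the sense of distributions.
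\end{lemma}

\begin{proof}
Let $w_n(s)=e^{-s^2/n^2}$ and $F_n(\xi)=\int f(\xi+s)w_n(s)\,ds$. Putting the derivatives on $w_n$, we find
\[
|F_n'|\le2\|f\|_\infty,\qquad|F_n''|\le\|f\|_\infty\|w_1''\|_1/n .
\]
Pass to a subsequence along which $F_n'(0)$ has a limit $\kappa$. Then $F_n(\xi)-F_n(0)$ tends to $\kappa\xi$ and is bounded by $2\|f\|_\infty|\xi|$. Hence $(F_n(P)-F_n(0))\psi\to\kappa P\psi$ in $L^2(\R)$ for $\psi\in C_0^\infty(\R)$.

By \eqref{form} and \eqref{shift}, and because $(\psi,g(Q)\psi)$ is real,
\[
\int(e^{isQ}\psi,Ce^{isQ}\psi)\,w_n(s)\,ds=-2\im\,\big((F_n(P)-F_n(0))\psi,\,g(Q)\psi\big).
\]
The right side tends to $-2\kappa\im\,(P\psi,g(Q)\psi)=-\kappa\int g\,(|\psi|^2)'\,dx$. By monotone convergence and Plancherel's theorem, the left side tends to
\[
\sum_j\int\Big|\int e^{isx}\,\overline{\phi_j(x)}\psi(x)\,dx\Big|^2ds=2\pi\int\rho\,|\psi|^2\,dx .
\]
Thus $2\pi\int\rho|\psi|^2=-\kappa\int g\,(|\psi|^2)'$. It follows that $\rho$ is locally integrable, and that $\kappa\ne0$ since $\rho\ne0$. Finally, every real $\varphi\in C_0^\infty(\R)$ is a difference of squares, $\varphi=(\chi+\varphi/4)^2-(\chi-\varphi/4)^2$, where $\chi\in C_0^\infty(\R)$ is real and equals $1$ on $\supp\varphi$.
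\end{proof}

\begin{proof}[Proof of Theorem \ref{mono}]
By the lemma the bounded function $g$ is monotone and absolutely continuous, with $g'\in L^1(\R)$. The antiunitary involution $J\psi=\overline{\hat\psi}$ satisfies $JCJ=i[g(P),f(Q)]$. So the hypothesis is symmetric in $f$ and $g$, and the same conclusion holds for $f$. Consequently $F_n'(0)=\int f'w_n\to[f]$, so that $\kappa=[f]$ and
\begin{equation}\label{density}
[f]\,g'=2\pi\rho\ge0 .
\end{equation}
Thus $f$ and $g$ are monotone in the same direction, and we take them increasing. Integrating \eqref{density} gives $\tr C=[f][g]/2\pi$.

Next we show that $E=\{\rho=0\}$ is a null set. Put $k(u)=(2\pi)^{-1}\int e^{iu\xi}f'(\xi)\,d\xi$. This function is continuous and $k(0)>0$, so $k$ has no zero in some interval $(-\delta,\delta)$. For compactly supported $\chi,\psi\in L^2(\R)$, an integration by parts in $\xi$ gives
\[
(Q\chi,f(P)\psi)-(\chi,f(P)Q\psi)=i\int f'\,\overline{\hat\chi}\,\hat\psi\,d\xi
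=i\iint\overline{\chi(x)}k(x-y)\psi(y)\,dx\,dy .
\]
Applying this to the pairs $(\chi,g\psi)$ and $(g\chi,\psi)$, we obtain
\[
(Q\chi,C\psi)-(\chi,CQ\psi)=\iint\overline{\chi(x)}\,(g(x)-g(y))\,k(x-y)\,\psi(y)\,dx\,dy .
\]
If $\psi$ vanishes off $E$, then $\psi$ and $Q\psi$ are orthogonal to every $\phi_j$, so $C\psi=CQ\psi=0$. Hence $(g(x)-g(y))k(x-y)=0$ almost everywhere on $\R\times E$. This means that $g$ is constant on $(y-\delta,y+\delta)$ for almost every $y\in E$.

If $E$ had positive measure, there would thus be a maximal open interval $I$ on which $g$ is constant. By \eqref{density} almost every point of $I$ lies in $E$, so $I$ could have no finite endpoint. Then $g$ would be constant and $C=0$, a contradiction.

Therefore $g'>0$ almost everywhere, and $g$ is strictly increasing. If $N$ is a Borel null set in the range of $g$, then $\int_{g^{-1}(N)}g'=|N|=0$, so $g^{-1}(N)$ is null. Hence the continuous increasing function $g^{-1}$ is absolutely continuous on compact intervals. By symmetry all of this holds for $f$.
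\end{proof}

\section{Theorem \ref{zero} -- commuting pairs}\label{szero}

\begin{proof}[Proof of Theorem \ref{zero}]
Note that $f(P)$ commutes with $e^{i\xi Q}$ exactly when $\xi$ is a period of $f$. A function $g$ of period $2\pi/\tau$ is a Borel function of $e^{i\tau x}$, so the condition is sufficient.

Conversely, suppose $[f(P),g(Q)]=0$ and neither function is constant. For $\chi,\psi\in C_0^\infty(\R)$ the function
\[
u=\overline{f(P)^*\chi}\;\psi-\overline\chi\,f(P)\psi
\]
is integrable with compact support, and $(\chi,[f(P),v(Q)]\psi)=\int vu$ for every bounded $v$. By \eqref{shift}, $\int g(x+t)u(x)\,dx=0$ for all $t$. Taking the Fourier transform in $t$ gives $U\hat g=0$, where
\[
U(\xi)=\int e^{i\xi x}u(x)\,dx=(\chi,[f(P),e^{i\xi Q}]\psi)
\]
is smooth with bounded derivatives. So $U$ vanishes on $\supp\hat g$. As $\chi$ and $\psi$ are arbitrary, every point of $\supp\hat g$ is a period of $f$.

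The periods of $f$ form a closed proper subgroup of $\R$. It is not $\{0\}$, since otherwise $g$ would be a bounded polynomial. So it is $\tau\Z$ with $\tau>0$. If $\hat\varphi\in C_0^\infty(\R)$ is supported in an interval of length less than $\tau$, then $g*\varphi$ is a polynomial times some $e^{ij\tau x}$, $j\in\Z$. The polynomial is bounded and therefore constant. Thus $(g(\cdot+2\pi/\tau)-g)*\varphi=0$ for all such $\varphi$, and $g$ has period $2\pi/\tau$.
\end{proof}

\end{document}
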